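# A short proof of the optimality of the Hölder exponent for $(-\Delta)^s u=f(u)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csató and Mas proved that, for $0<s,\beta<1$, the equation $(-\Delta)^su=f(u)$ with a suitable $f\in C^\beta$ has a periodic solution whose Hölder exponent is exactly $r=\min\{2s/(1-\beta),\,2s+\beta\}$. We give a short, self-contained proof. If $r$ is not an integer, the example is
$$u(x)=\sum_{k\text{ odd}}\frac{\sin kx}{k^{1+r}}.$$
If $r$ is an integer, it is an average of such series.

## 1. Statement and background

For $0<s<1$ let
$$(-\Delta)^su(x)=c_s\,\mathrm{P.V.}\!\int_{\mathbb R}\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy,\qquad c_s=\frac{s4^s\,\Gamma(1/2+s)}{\sqrt\pi\,\Gamma(1-s)}.$$
As in [2], a function is in $C^\alpha$ if it has bounded continuous derivatives up to order $\lfloor\alpha\rfloor$ and the last of them is Hölder continuous with exponent $\alpha-\lfloor\alpha\rfloor$. In particular, $C^1$ and $C^2$ have their classical meaning. For $0<\beta<1$ put
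$$r=\begin{cases}2s/(1-\beta)&\text{if }2s\le 1-\beta,\\ 2s+\beta&\text{if }2s>1-\beta.\end{cases}$$
Then $2s<r<3$. If $r$ is an integer, then $r=2s+\beta\in\{1,2\}$.

**Theorem** (Csató–Mas [2, Theorem 1.2 (i) and (ii)])**.** *Let $0<s<1$, $0<\beta<1$ and $L>0$. There exist a $2L$-periodic $u\in C^r(\mathbb R)$ and $f\in C^\beta(\mathbb R)$ such that*
$$(-\Delta)^su=f(u)\quad\text{in }\mathbb R,$$
*and $u\notin C^{r+\epsilon}([-\rho,\rho])$ for any $\epsilon,\rho>0$.*

**Previous results.** Cabré, Csató and Mas [1] proved that bounded periodic solutions with $f\in C^\beta$ belong to $C^{r-\epsilon}$ for every $\epsilon>0$, and they gave an interior version of this result. The Theorem shows that $r$ cannot be increased.

To my knowledge, the only earlier proof of the Theorem is that of [2]. It uses three piecewise defined profiles, according to the sign of $2s+\beta-1$. In the main case $2s+\beta<1$, the singular integral is written as two powers plus two remainders. The tail remainder is shown to be Lipschitz in the variable $x^r$ by cutting each period into eight intervals. A further argument, using a quadratic cap, controls $f$ at the extreme values of $u$.

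**What is new.** We use one family of sine series for all three cases. The fractional Laplacian just shifts the index of this family. Each member is a positive superposition of the same bounded increasing functions of $\sin x$, so the increments of $u$ and of $(-\Delta)^su$ are two moments of one function with values in $[0,\pi]$. Comparing these moments gives the Hölder bound for $f$ on the whole range of $u$ at once. There are no remainders or tails to estimate, nothing is glued, and the extrema of $u$ need no separate treatment. No result of [1] or [2] and no regularity theory is used.

The proof also gives three small additions.

* The nonlinearity $f$ is odd and nondecreasing.
* For $r=1,2$ the solution is classically $C^r$. The profiles of [2] for these exponents equal $|x|$ and $x+x|x|$ near $0$, so they are only $C^{r-1,1}$.
* For $2s+\beta=1$ there is a solution that is not Lipschitz. This answers the borderline case of a question in [2]; see Section 4.

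**Credit for the ingredients.** Choosing $u$ first and obtaining $f$ by inverting $u$ is the strategy of [2]. Our series are the odd-frequency parts of Clausen functions, and representing such series through the Gamma integral is classical. Clausen functions were used as periodic substitutes for powers in the study of cusped waves [3, 4]. The splitting in Lemma 2(a) is the familiar device from Hedberg's inequality [5].

## 2. The series

For $a>0$, $x\in\mathbb R$ and $y\in[-1,1]$ define
$$S_a(x)=\sum_{k=1,3,5,\dots}\frac{\sin kx}{k^{1+a}},\qquad F_a(y)=\frac1{2\Gamma(a)}\int_0^\infty t^{a-1}\arctan\Big(\frac{y}{\sinh t}\Big)\,dt .$$
The function $F_a$ is odd, continuous and strictly increasing.

We first recall that
$$(-\Delta)^s\sum_{k\ge1} b_k\sin kx=\sum_{k\ge1} k^{2s}b_k\sin kx\quad\text{for every }x,\quad\text{if }\ \sum_{k\ge1} k^{2s}|b_k|<\infty. \tag{1}$$
Indeed, pairing $y=x+h$ with $y=x-h$ turns the left side into
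$$2c_s\int_0^\infty\sum_k b_k\sin kx\;\frac{1-\cos kh}{h^{1+2s}}\,dh .$$
By scaling and the standard normalization of $c_s$, we have $2c_s\int_0^\infty(1-\cos kh)\,h^{-1-2s}\,dh=k^{2s}$. So the sum and integral converge absolutely, and Fubini's theorem gives (1).

**Lemma 1.** *$S_a(x)=F_a(\sin x)$ for all $a>0$ and $x\in\mathbb R$.*

*Proof.* Let $t>0$ and $w=e^{-t+ix}$. Then
$$\sum_{k\text{ odd}}e^{-kt}\,\frac{\sin kx}{k}=\frac12\operatorname{Im}\log\frac{1+w}{1-w}=\frac12\arctan\frac{2\operatorname{Im}w}{1-|w|^2}=\frac12\arctan\frac{\sin x}{\sinh t}.$$
Multiply by $t^{a-1}/\Gamma(a)$ and integrate, using $\int_0^\infty t^{a-1}e^{-kt}\,dt=\Gamma(a)k^{-a}$. Termwise integration is allowed because $\sum k^{-1-a}<\infty$. ∎

The next lemma contains the estimates we need. The constants are positive and depend only on their subscripts.

**Lemma 2.** *For $-1\le z<y\le1$ write $\delta=y-z$ and $D_a=F_a(y)-F_a(z)$. Then:*

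(a) *$D_b\le C_{a,b}\,D_a^{\,b/a}$ for $0<b<a$.*

(b) *$D_b\le C_b\,\delta^b$ for $0<b<1$, where $C_b$ is continuous in $b$.*

(c) *$D_a\ge \kappa_a\,\delta$ for $a>0$.*

*Moreover:*

(d) *$2F_a(y)-F_a(2y)\ge \kappa_a'\,y^a$ for $a>0$ and $0<y\le\frac12$.*

*Proof.* We have $2\Gamma(a)D_a=\int_0^\infty t^{a-1}m(t)\,dt$, where
$$m(t)=\arctan\frac y{\sinh t}-\arctan\frac z{\sinh t}=\int_z^y\frac{\sinh t}{\sinh^2t+\xi^2}\,d\xi .$$
These two expressions for $m$ show that
$$\delta\,\frac{\sinh t}{\cosh^2t}\le m(t)\le\min\Big\{\pi,\frac\delta t\Big\}. \tag{2}$$

(a) Define $T>0$ by $T^a=\int_0^\infty t^{a-1}m\,dt=2\Gamma(a)D_a$. Splitting at $T$ gives
$$2\Gamma(b)D_b\le\pi\int_0^Tt^{b-1}\,dt+T^{b-a}\int_T^\infty t^{a-1}m\,dt\le\Big(\frac\pi b+1\Big)T^b .$$

(b) Splitting at $\delta$ gives
$$2\Gamma(b)D_b\le\pi\int_0^\delta t^{b-1}\,dt+\delta\int_\delta^\infty t^{b-2}\,dt=\Big(\frac\pi b+\frac1{1-b}\Big)\delta^b .$$

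(c) Integrate the lower bound in (2) against $t^{a-1}$.

(d) The function $\psi(p)=2\arctan p-\arctan 2p$ vanishes at $0$. It is strictly increasing for $p\ge 0$, since $\psi'(p)=\frac2{1+p^2}-\frac2{1+4p^2}$. For $0<t\le y\le\frac12$ we have $\sinh t\le 2y$. Hence
$$2\Gamma(a)\big(2F_a(y)-F_a(2y)\big)=\int_0^\infty t^{a-1}\psi\Big(\frac y{\sinh t}\Big)dt\ge\psi(\tfrac12)\int_0^yt^{a-1}\,dt=\frac{\psi(1/2)}a\,y^a .\qquad∎$$

## 3. Proof of the Theorem

It suffices to treat $L=\pi$. For general $L$, replace $u(x)$ by $u(\pi x/L)$ and $f$ by $(\pi/L)^{2s}f$.

### Step 1. Reduction

We shall find odd, continuous, strictly increasing functions $F,G$ on $[-1,1]$ such that, with $u(x)=F(\sin x)$:

* **(A)** $(-\Delta)^su(x)=G(\sin x)$ for all $x$;
* **(B)** $G(y)-G(z)\le C\,(F(y)-F(z))^\beta$ for $-1\le z<y\le1$;
* **(C)** there is no $\gamma>r$ for which $2F(y)-F(2y)=O(y^\gamma)$ as $y\downarrow0$;
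* **(D)** $u\in C^r(\mathbb R)$.

These properties imply the Theorem. Set $f=G\circ F^{-1}$ on $[F(-1),F(1)]$ and extend it continuously by a constant on each side. Then $f$ is bounded, odd and nondecreasing. It belongs to $C^\beta(\mathbb R)$ by (B), and $(-\Delta)^su=f(u)$ in $\mathbb R$ by (A).

Suppose that $u\in C^{r+\epsilon}([-\rho,\rho])$. Choose a noninteger $\gamma$ with $r<\gamma<\min\{r+\epsilon,3\}$. Since $u$ is odd, Taylor's formula gives $u(x)=\lambda x+O(|x|^\gamma)$ for some $\lambda\in\mathbb R$. Substituting $x=\arcsin y=y+O(|y|^3)$ gives $F(y)=\lambda y+O(|y|^\gamma)$. Thus $2F(y)-F(2y)=O(y^\gamma)$, contradicting (C).

### Step 2. The example when $r$ is not an integer

Take
$$F=F_r,\qquad G=F_{r-2s},\qquad\text{so that }u=S_r .$$
Property (A) follows from (1) and Lemma 1, and (C) follows from Lemma 2(d).

If $2s\le1-\beta$, then $(r-2s)/r=\beta$, so (B) is Lemma 2(a). If $2s>1-\beta$, then $r-2s=\beta$, and Lemma 2(b),(c) give $D_\beta\le C_\beta\,\delta^\beta\le C_\beta(D_r/\kappa_r)^\beta$, which is (B).

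Only (D) uses that $r$ is not an integer. Write $r=j+\alpha$ with $j=\lfloor r\rfloor$ and $0<\alpha<1$. Since $\sum k^{-1-\alpha}<\infty$, the series can be differentiated $j$ times termwise, and these derivatives are bounded and continuous. For $0<h\le1$,
$$|u^{(j)}(x+h)-u^{(j)}(x)|\le h\sum_{k\le1/h}k^{-\alpha}+2\sum_{k>1/h}k^{-1-\alpha}\le Ch^\alpha .$$
This proves (D).

### Step 3. The example when $r=2s+\beta\in\{1,2\}$

We average over exponents slightly larger than $r$. Put $\theta_n=(1-\beta)/(2n)$ and
$$F=\sum_{n\ge1}2^{-n}F_{r+\theta_n},\qquad G=\sum_{n\ge1}2^{-n}F_{\beta+\theta_n}.$$
Both series converge uniformly, because Lemma 1 gives $|F_a|\le\sum k^{-1-\beta}$ for $a\ge\beta$. By the same lemma, $u(x)=F(\sin x)=\sum b_k\sin kx$ with $b_k\ge0$ and
$$\sum_kk^rb_k=\sum_n2^{-n}\sum_{k\text{ odd}}k^{-1-\theta_n}\le\sum_n2^{-n}\Big(1+\frac1{\theta_n}\Big)<\infty .$$
This gives (D) by termwise differentiation, and (A) by (1) and Lemma 1.

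The exponents $\beta+\theta_n$ lie in the compact interval $[\beta,\frac{1+\beta}2]\subset(0,1)$, and $\delta=y-z\le2$. So Lemma 2(b) gives $G(y)-G(z)\le C\delta^\beta$. Lemma 2(c), applied to the term $n=1$, gives $F(y)-F(z)\ge\frac12\kappa_{r+\theta_1}\delta$. These two bounds prove (B).

Finally, by Lemma 2(d), every term contributes positively to $2F(y)-F(2y)$, and
$$2F(y)-F(2y)\ge2^{-n}\kappa'_{r+\theta_n}\,y^{r+\theta_n}\qquad\text{for all }n\ge1,\ 0<y\le\tfrac12 .$$
Given $\gamma>r$, choose $n$ with $r+\theta_n<\gamma$. This proves (C) and completes the proof of the Theorem. ∎

## 4. A by-product

Suppose that $2s\le1-\beta$, that $f\in C^\beta(\mathbb R)$, and that $u\in C^\alpha(\mathbb R)$ with $\alpha>2s$ solves the equation in $(-1,1)$. Then $u\in C^{2s/(1-\beta)-\epsilon}([-\frac12,\frac12])$ for all $\epsilon>0$ by [1]; see [2, Theorem 1.1(i)]. Csató and Mas ask whether one can take $\epsilon=0$. In the borderline case $2s=1-\beta$, one cannot. We make no claim about the case $2s<1-\beta$.

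**Corollary.** *If $2s+\beta=1$, then $S_1$ belongs to $C^\alpha(\mathbb R)$ for all $0<\alpha<1$ and solves $(-\Delta)^su=f(u)$ in $\mathbb R$ for some $f\in C^\beta(\mathbb R)$. It is not Lipschitz in any neighborhood of $0$.*

*Proof.* Hölder continuity follows from $|\sin k(x+h)-\sin kx|\le2(k|h|)^\alpha$ and $\sum k^{\alpha-2}<\infty$. The proofs of (A) and (B) in Step 2 are valid for $r=1$, and Step 1 constructs $f$ from these two properties alone. Finally, $S_1(0)=0$, and Lemma 1 and Fatou's lemma give
$$\liminf_{x\downarrow0}\frac{S_1(x)}{\sin x}=\liminf_{y\downarrow0}\frac{F_1(y)}y\ge\frac12\int_0^\infty\frac{dt}{\sinh t}=\infty .\qquad∎$$
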